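\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremi}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollaryi}{Corollary}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\fH}{\mathfrak H}
\newcommand{\tV}{\widetilde V}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Completeness and torus rank]{Completeness and torus rank for
subvarieties of the moduli space of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $g$ and $r$ we determine the largest dimension of a complete
subvariety of the open subset $\cA_g\sqcup\dots\sqcup\cA_{g-r}$ of the
complex Satake compactification. The case $r=0$ is due to Grushevsky,
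Mondello, Salvati Manni and Tsimerman. We deduce the answer for Mumford's
partial compactification. We also prove that a Hodge generic subvariety of
$\cA_g$ of dimension at least $2g-1$ has a degeneration of torus rank exactly
one. For arbitrary subvarieties we give a corresponding bound, which is
optimal for $g\neq3,5$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\cA_g$ be the moduli space of complex principally polarized abelian
varieties of dimension $g$, and let
$\cA_g^*=\cA_g\sqcup\cA_{g-1}\sqcup\dots\sqcup\cA_0$ be its Satake
compactification. We say that the points of $\cA_{g-k}$ have \emph{rank} $k$.
They are the limits of the one-parameter families whose semistable reduction
has a torus part of dimension $k$. The points of rank at most $r$ form an
open subset $\cA_g^{\leq r}$. Subvarieties are always closed and irreducible.
A subvariety of $\cA_g$ \emph{has a degeneration of rank $k$} if its closure
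meets $\cA_{g-k}$. It is \emph{Hodge generic} if it contains a point with
Mumford--Tate group $GSp_{2g}$.

The following problem asks how many moduli a family of abelian varieties can
have when the ranks of its degenerations are bounded.

\begin{problem}
What is the largest dimension of a complete subvariety of $\cA_g^{\leq r}$?
\end{problem}

For $r=0$ the problem goes back to Oort \cite{oort}. A complete subvariety of
$\cA_g$ has codimension at least $g$. Van der Geer \cite{vdg} obtains this
from the vanishing of the top Chern class $\lambda_g$ of the Hodge bundle,
and Izadi \cite{izadi} from the density criterion of Colombo and Pirola
\cite{colpi}. Keel and Sadun \cite{ks} exclude codimension $g$ for $g\geq3$.
Grushevsky, Mondello, Salvati Manni and Tsimerman (\cite{gmst}, Theorems A
and B) prove that the largest dimension is
\begin{equation}\label{eqgmst}
\max\{g-1,\ \fl{\fl{g/2}^2/4}\},
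\end{equation}
and that it is $g-1$ for Hodge generic subvarieties. To our knowledge the
problem has remained open for $r\geq1$, already for $r=1$.

For $0\leq r\leq g$, the codimension of $\cA_{g-r}$ in $\cA_g^*$ is
$d(g,r)=rg-\binom r2$. Put $n=\fl{g/2}$, $k=\fl{r/4}$ and
\[
c(g,r)=d(g,r)+\max\{g-r-1,0\},\qquad
u(g,r)=\fl{n^2/4}+k(n-k)+\varepsilon,
\]
where $\varepsilon=1$ if $g$ is odd and $4\nmid r$, and $\varepsilon=0$
otherwise. Note that $c(g,r)=d(g,r+1)-1$ for $r<g$. We show

\begin{theoremi}
The largest dimension of a complete subvariety of $\cA_g^{\leq r}$ is
\[ M(g,r)=\max\{c(g,r),\,u(g,r)\}. \]
Among the closures of Hodge generic subvarieties of $\cA_g$, it is $c(g,r)$.
\end{theoremi}

The value $c(g,r)$ is attained by complete intersections. The value $u(g,r)$
comes from unitary Shimura varieties for quartic CM fields, which for
$r\geq4$ are in general not compact. For instance $M(100,0)=625$,
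$M(100,4)=u(100,4)=674$ and $M(100,8)=c(100,8)=863$.

Let $\cA_g'$ be Mumford's partial compactification \cite{mumkod}, the inverse
image of $\cA_g^{\leq1}$ in any toroidal compactification.

\begin{corollaryi}
The largest dimension of a complete subvariety of $\cA_g'$ is $2g-2$ for
$2\leq g\leq18$, and $g-1+\fl{\fl{(g-1)/2}^2/4}$ for $g\geq19$.
\end{corollaryi}

Theorem 1 forces degenerations of large rank. In the study of theta divisors
(see for instance \cite{cvdg}) one needs instead degenerations of rank one,
on which theta functions are easy to handle. Noncompleteness alone does not
provide these, since a subvariety may reach the boundary only in deeper
strata. We prove that large Hodge generic subvarieties skip no small rank.

\begin{theoremi}
Let $1\leq r\leq g-1$. A Hodge generic subvariety of $\cA_g$ of dimension at
least $d(g,r+1)$ has a degeneration of rank exactly $r$. In particular, one
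of dimension at least $2g-1$ has a degeneration of rank one.
\end{theoremi}

\begin{corollaryi}
Let $n=\fl{g/2}$ and $N(g)=\max\{n(n+1),\,2g-2\}$. Every subvariety of
$\cA_g$ of dimension greater than $N(g)$ has a degeneration of rank one. For
$g\neq3,5$, some subvariety of dimension $N(g)$ has none.
\end{corollaryi}

To produce degenerations we intersect a subvariety with loci of nonsimple
abelian varieties and project to the moduli space of one factor. For elliptic
factors this technique is due to Colombo and Pirola \cite{colpi} and Izadi
\cite{izadi}. The use of the Ax--Schanuel theorem to obtain such
intersections comes from \cite{es}, \cite{ku} and \cite{gmst}, and
Proposition \ref{propdeg} extends the argument of \cite{gmst} to all boundary
components. We use (\ref{eqgmst}) and do not reprove it. Theorem 2 rests on
the positivity of a Chern form, an idea which Keel and Sadun apply to
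$\lambda_g$.

Theorem 1 and Corollary 2 fail in positive characteristic (see Section
\ref{sectp}).

\section*{Notation}

A \emph{family} $B$ is a polarized abelian scheme of relative dimension $g$
over a smooth irreducible variety $U$. We freely make dominant generically
finite base changes and replace $B$ by an isogenous family. So we may suppose
that $B$ defines a map $U\to\cA_g$. Consider the closure of its image in
$\cA_g^*$. We let $\mu(B)$ be the dimension of this closure, $R(B)$ the set
of ranks of its points, and $t(B)=\max R(B)$. Every point of the closure is
the limit of an arc $\operatorname{Spec}\bC((s))\to U$. Hence $R(B)$ is the
set of torus ranks of the semistable reductions of $B$ along arcs, and our
replacements change neither $\mu(B)$ nor $R(B)$. We call $B$ \emph{simple} if
its geometric generic fiber is simple.

Let $H$ be the first rational homology group of a fiber, with the alternating
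form $\psi$ of the polarization. Let $G\subset Sp(H,\psi)$ be the Zariski
closure of the monodromy group, which we may suppose connected. It is a
semisimple normal subgroup of the generic Mumford--Tate group \cite{andre},
and none of its $\bQ$-simple factors is compact over $\bR$. The lifted period
map takes its values in one orbit $D$ of $G(\bR)^+$ in the Siegel space
$\fH_g$, and $D$ is a hermitian symmetric domain \cite{moonen}. If $G$ is
anisotropic, then $G(\bQ)$ has no nontrivial unipotent element, so $t(B)=0$.
If $\mu(B)>0$, then $B$ is Hodge generic exactly when $G=Sp(H,\psi)$.

We write $E$ for the Hodge bundle and $\lambda_i=c_i(E)$. Chow groups have
rational coefficients.

\section{The proofs}

We begin with simple families. We need Satake's classification
(\cite{satake}; see also \cite{deligne}, 1.3) in the following form. Let $W$
be an irreducible $G_\bC$-submodule of $H_\bC$. At most one noncompact simple
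factor of $G_\bR$ acts nontrivially on $W$. If one does then, up to isogeny,
it acts through a multiple of one of the following representations:
\begin{itemize}
\item[(i)] the standard representation of $Sp(2m,\bR)$, of $SO^*(2m)$ with
$m\geq5$, or of $SU(p,q)$, or the dual of the last one;
\item[(ii)] an exterior power $\Lambda^j$, $1<j<m-1$, for $SU(m-1,1)$, or a
spin or half-spin representation of $Spin(m,2)$ with $m\geq5$.
\end{itemize}

\begin{lemma}\label{lemstruct}
Suppose that $B$ is simple and $G$ is isotropic. Then $G$ is $\bQ$-simple,
and $\Delta=\operatorname{End}_G(H)$ is a division algebra on which $\psi$
induces a positive involution. Moreover $\dim D<g$, or
\begin{itemize}
\item[$(*)$] $D$ is the space of all $\Delta$-linear complex structures on
$H_\bR$ polarized by $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_1$ be an isotropic $\bQ$-simple factor of $G$. All its real factors
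are noncompact. The invariants of $G_1$ in $H$ form a subvariation of Hodge
structure, which is zero because $B$ is simple. So $G_1$ acts nontrivially on
every $W$. A second $\bQ$-simple factor would have a noncompact real factor
acting nontrivially on some $W$, which is impossible. Hence $G=G_1$.

Write the Hodge cocharacter as the product of a fractional cocharacter of
$G_\bC$ and one of its centralizer. The first has two distinct weights on
each $W$, and the product has only two weights on $H_\bC$. So the second is
scalar on each isotypic component. The elements of $\Delta$ therefore respect
the Hodge structure, and $\Delta=\operatorname{End}(B)\otimes\bQ$. This is a
division algebra with its Rosati involution. In particular $H$ is irreducible
and the modules $W$ are Galois conjugate. Hence they are all of kind (i) or
all of kind (ii).

The space $H_\bR$ is the direct sum of symplectic subspaces $H_\sigma$, one
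for each real factor. Consider kind (ii). If $W$ is not symplectic, it occurs
twice or together with its dual. This gives $\dim H_\sigma>2(m-1)$ for
$SU(m-1,1)$ and $\dim H_\sigma>2m$ for $Spin(m,2)$. The corresponding domains
have dimensions $m-1$ and $m$, so $\dim D<g$.

In kind (i), the centralizer of $\Delta$ in $Sp(H_\bC)$ is a product of
groups $Sp(W)$, $O(W)$ or $GL(W)$, and $G_\bC$ is the derived group of its
identity component. So $D$ is the symmetric space of the centralizer, which
is $(*)$.
\end{proof}

Suppose that $(*)$ holds. Then $H\cong\Delta^\nu$, and $\psi$ is the trace of
a skew-hermitian form over $\Delta$ of Witt index $\rho\geq1$. Let
$e=\dim_\bQ\Delta$. Let $f$ be the degree of the maximal totally real
subfield of the center of $\Delta$, and let $\delta^2$ be the dimension of
$\Delta$ over its center. Albert's classification (\cite{bl}, Chapters 5 and
9) gives
\[
\begin{array}{c|c|c|c}
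\text{type}&e&g&\dim D\\ \hline
\text{I}&f&f\nu/2&f\nu(\nu+2)/8\\
\text{II}&4f&2f\nu&f\nu(\nu+1)/2\\
\text{III}&4f&2f\nu&f\nu(\nu-1)/2\\
\text{IV}&2f\delta^2&f\delta^2\nu&\sum_{\sigma=1}^f p_\sigma q_\sigma
\end{array}
\]
where the $(p_\sigma,q_\sigma)$ are the signatures, with
$p_\sigma+q_\sigma=\delta\nu$.

For $j\leq\rho$, let $D_j$ be the domain attached as in $(*)$ to the
orthogonal complement of $j$ hyperbolic planes in $H$. Removing one plane
lowers $\nu$ by $2$, $g$ by $e$, and each $p_\sigma$ and $q_\sigma$ by
$\delta$. So it lowers $\dim D$ by $f\nu/2$, $f(2\nu-1)$, $f(2\nu-3)$ or
$f\delta^2(\nu-1)$, according to the type. Each of these numbers is at most
$g$. Therefore
\begin{equation}\label{eqcodim}
\dim D-\dim D_j\leq\sum_{i=0}^{j-1}(g-ie)\leq d(g,j).
\end{equation}

We may suppose that the monodromy group lies in a neat arithmetic subgroup
$\Gamma$ of $G(\bR)^+$. Let $V$ be the closure of the image of $U$ in the
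algebraic variety $\Gamma\backslash D$, and let $\tV$ be its inverse image in
$D$. Both have dimension $\mu(B)$.

\begin{lemma}\label{lemproper}
Suppose that $G$ is $\bQ$-simple. There is a smooth point $x$ of $\tV$ with
the following property. If $D_0\subset D$ is a totally geodesic hermitian
subdomain through $x$ of codimension $\kappa\leq\mu(B)$, then $\tV\cap D_0$
has dimension $\mu(B)-\kappa$ at $x$.
\end{lemma}

\begin{proof}
The monodromy of $V$ is Zariski dense in $G$, so $V$ lies in no proper
special subvariety of $\Gamma\backslash D$. There are countably many of
these. Take $x$ above a smooth point of $V$ outside all of them.

Suppose that a component of $\tV\cap D_0$ through $x$ has dimension greater
than $\mu(B)-\kappa$. The Ax--Schanuel theorem (\cite{mpt}, Theorem 1.1,
applied to $D_0\times V$) says that such a component maps into a proper
weakly special subvariety. This subvariety has positive dimension. Since $G$
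is $\bQ$-simple, it is contained in a proper special subvariety. This
contradicts the choice of $x$.
\end{proof}

\begin{proposition}\label{propdeg}
In the situation of Lemma \ref{lemstruct}, suppose that $(*)$ holds and let
$1\leq j\leq\rho$. If $\mu(B)\geq\dim D-\dim D_j$, then $t(B)\geq je$.
\end{proposition}

\begin{proof}
Write $H=H'\oplus H''$, where $H'$ is a sum of $j$ hyperbolic planes and
$H''$ is its orthogonal complement. Let $D'$ be the domain of $H'$, so that
$D'\times D_j\subset D$. We have $H'\cong\Delta^j\otimes\bQ^2$, with the
product of a positive hermitian form and the standard alternating form. The
complex structures on $\bR^2$ give a curve in $D'$ whose abelian varieties
are isogenous to the $je$-th powers of all elliptic curves. Hence a family
$B'$ which dominates an arithmetic quotient of $D'$ has $t(B')=je$.

Let $x$ be as in Lemma \ref{lemproper} and put $\kappa=\dim D-\dim D_j$.
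Choose $y\in D'$ and $\gamma_0\in G(\bR)^+$ with
$\gamma_0^{-1}x\in\{y\}\times D_j$. Near $\gamma_0^{-1}x$, choose a
holomorphic map $\phi=(\phi_1,\phi_2)$ from $D$ to
$\bC^{\kappa-\dim D'}\times D'$ such that $\phi_1^{-1}(0)=D'\times D_j$ and
$\phi_2$ extends the projection of $D'\times D_j$ to $D'$. The group $G(\bC)$
acts on the compact dual of $D$, so
\[ \Phi(\gamma,z)=(\gamma,\phi(\gamma^{-1}z)) \]
is a holomorphic map near the point $(\gamma_0,x)$ of $G(\bC)\times\tV$. By
Lemma \ref{lemproper}, the codimension of its fiber through this point equals
the dimension of its target. Its image therefore contains a neighborhood of
$(\gamma_0,0,y)$. Now $G(\bQ)$ is dense in $G(\bR)$. So, for some
$\gamma\in G(\bQ)$ close to $\gamma_0$, the projection of
$\tV\cap\gamma(D'\times D_j)$ to the first factor has nonempty interior.

Replace $H'$ and $H''$ by $\gamma H'$ and $\gamma H''$. A suitable arithmetic
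quotient of $D'\times D_j$ maps algebraically to $\Gamma\backslash D$ and to
an arithmetic quotient of $D'$. We have just seen that some component $Y$ of
the inverse image of $V$ dominates the latter. The pullback to $Y$ of the
family on $V$ thus has an isogeny factor $B'$ with $t(B')=je$. Hence
$t(B)\geq je$.
\end{proof}

Observe that $k\leq n/2$ in the definition of $u(g,r)$, and that $k(n-k)$ is
strictly increasing in $k$ in this range. It follows that $u(g,r)$, like
$c(g,r)$, is nondecreasing in $r$.

\begin{proposition}\label{propsimple}
If $B$ is simple, then $\mu(B)\leq M(g,t(B))$.
\end{proposition}

\begin{proof}
Put $t=t(B)$, $n=\fl{g/2}$ and $k=\fl{t/4}$. If $G$ is anisotropic, the
statement is (\ref{eqgmst}). If $\dim D<g$, it is clear. So we may assume
that $G$ is isotropic and that $(*)$ holds.

Let $j=\fl{t/e}+1$. If $j\leq\rho$, then $t<je\leq g$. Proposition
\ref{propdeg} and (\ref{eqcodim}) then give
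\[ \mu(B)\leq d(g,j)-1\leq d(g,t+1)-1=c(g,t). \]

Otherwise $t\geq\rho e$, and we show that $\dim D\leq M(g,t)$. Let
$\nu_0=\nu-2\rho$ be the rank of the anisotropic part of $H$.

Suppose first that $\dim D_\rho\leq g-\rho e$. By (\ref{eqcodim}),
\[ \dim D\leq\sum_{i=0}^{\rho}(g-ie)\leq d(g,t). \]
The second inequality holds because either $e\geq2$ and $\rho+1\leq t$, or
$e=1$ and $\rho=t=g$. This settles type I, where $\nu_0=0$. It settles types
II and III, where $\nu_0\leq3$ by the Hasse principle for isotropy of
quaternionic forms (\cite{scharlau}, Chapter 10). It also settles type IV
when $\delta=1$ and $\nu_0\leq2$.

Next consider type IV with $f\delta^2\geq4$. We have
$\dim D\leq g^2/(4f\delta^2)$. If $g$ is even, this is at most $n^2/4$. If
$g$ is odd, then $f\delta^2\geq5$ and $\nu\geq3$. So $g\geq15$, and
$g^2/20\leq(g-1)^2/16=n^2/4$.

There remains type IV with $\delta=1$, $f\leq3$ and $\nu_0\geq3$. After
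scaling, the anisotropic part is a hermitian form over a CM field. It defines
an anisotropic quadratic form in $2\nu_0\geq6$ variables over the real
subfield. By the Hasse--Minkowski theorem this form is definite at some real
place. If $f=1$, then $D_\rho$ is a point, a case already treated. If $f=2$
or $3$, we obtain
\[ \dim D\leq(f-1)\fl{\nu^2/4}+\rho(\nu-\rho). \]
Here $n=\fl{f\nu/2}\geq\nu$ and $\rho\leq k$, so the second term is at most
$k(n-k)$. The first term is at most $\fl{n^2/4}$. This is clear for $f=2$ and
for even $\nu$. For $f=3$ and odd $\nu$ it amounts to
$(\nu^2-1)/2\leq(3\nu-1)^2/16$, that is, to $(\nu-3)^2\geq0$. Hence
$\dim D\leq u(g,t)$.
\end{proof}

To pass to nonsimple families we need

\begin{lemma}\label{lemadd}
Let $a,b\geq1$, $0\leq r\leq a$ and $0\leq s\leq b$. Then
\[ M(a,r)+M(b,s)\leq M(a+b,r+s). \]
\end{lemma}

\begin{proof}
Put $g=a+b$ and $t=r+s$. Let $(n,k,\varepsilon)$, $(n',k',\varepsilon')$ and
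$(n'',k'',\varepsilon'')$ be the integers in the definitions of $u(g,t)$,
$u(a,r)$ and $u(b,s)$. Since $d(g,t)-d(a,r)-d(b,s)=rb+s(a-r)$, we have
\begin{equation}\label{eqcc}
c(a,r)+c(b,s)+rb\leq c(g,t).
\end{equation}
Since $k'+k''\leq k\leq n/2$ and $n'+n''\leq n$, we have
\begin{equation}\label{eqkk}
k'(n'-k')+k''(n''-k'')\leq k(n-k).
\end{equation}
We also claim that, for every integer $i\geq0$,
\begin{equation}\label{equc}
u(b,s)\leq c(b,s)+ib\qquad\text{if } b<16(i+1).
\end{equation}
This is immediate for $b\leq2$. For $b\geq3$, add the inequality
$\fl{n''^2/4}\leq ib+b-1$ to
\[ k''(n''-k'')+\varepsilon''\leq s(b-1)/2\leq d(b,s)-s\leq c(b,s)-(b-1). \]

If $M(a,r)=c(a,r)$ and $M(b,s)=c(b,s)$, the lemma follows from (\ref{eqcc}).
If neither equality holds, then (\ref{equc}) with $i=0$ gives $a,b\geq16$. So
$\fl{n^2/4}\geq\fl{n'^2/4}+\fl{n''^2/4}+32$, and the lemma follows from
(\ref{eqkk}).

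By symmetry it remains to bound $c(a,r)+u(b,s)$. If $b<16(r+1)$, this sum is
at most $c(g,t)$ by (\ref{eqcc}) and (\ref{equc}). Suppose that
$b\geq16(r+1)$ and put $m=n-n''$. If $m\geq1$, then $a\leq2m+1$ and
\[ \fl{n^2/4}-\fl{n''^2/4}\geq mn''/2\geq4m(r+1)\geq(r+1)a\geq c(a,r)+1. \]
With (\ref{eqkk}), this shows that the sum is at most $u(g,t)$. If $m=0$,
then $a=1$, $b$ is even, $\varepsilon''=0$ and $c(a,r)=r\leq1$. When $r=1$ we
have $\varepsilon=1$ or $k=k''+1$. So again the sum is at most $u(g,t)$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem 1:}
We first construct the examples. If $r=g$, then $\cA_g^*$ has dimension
$c(g,r)$. If $r<g$, cut $\cA_g^*$ by $\dim\cA_{g-r-1}+1$ general hyperplanes
through a Hodge generic point. The intersection misses $\cA_{g-r-1}^*$, and a
component through the chosen point has dimension $c(g,r)$.

Let $K$ be a quartic CM field. Take a diagonal hermitian form on $K^n$ whose
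two signatures are $(\fl{n/2},n-\fl{n/2})$ and $(k,n-k)$. The associated
family of $2n$-dimensional abelian varieties with multiplication by $K$ has
$\fl{n^2/4}+k(n-k)$ moduli. The vanishing cycles of a degeneration span a
totally isotropic $K$-subspace, so its rank is at most $4k$. If $g$ is odd,
multiply by an elliptic curve, which is fixed if $r=4k$ and varies
independently if $r>4k$. We obtain a complete subvariety of $\cA_g^{\leq r}$
of dimension $u(g,r)$.

For a nonconstant Hodge generic family we have $\Delta=\bQ$, $\rho=g$ and
$\dim D-\dim D_j=d(g,j)$. So for $r<g$ the second upper bound is Proposition
\ref{propdeg} with $j=r+1$. For $r=g$ it is trivial.

We prove the first upper bound by induction on $g$, the case $g=1$ being
clear. Let $X\subset\cA_g^{\leq r}$ be complete. If $X$ misses $\cA_g$, it
lies in $\cA_{g-1}^{\leq r-1}$, and $M(g-1,r-1)\leq M(g,r)$ by Lemma
\ref{lemadd}. Otherwise $X$ gives a family $B$ with $\mu(B)=\dim X$ and
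$t(B)\leq r$. By Proposition \ref{propsimple} we may assume that
$B=B'\times B''$, with factors of dimensions $a,b\geq1$.

Let $Z$ be the closure of the image of $U$ in $\cA_a^*\times\cA_b^*$. It has
dimension $\mu(B)$. Each of its points is the limit of an arc in $U$, so the
ranks of the two coordinates add up to at most $r$. Let $Z'$ be the first
projection of $Z$, and put $r'=t(B')$ and $s=\min\{b,r-r'\}$. Then $Z'$ is a
complete subvariety of $\cA_a^{\leq r'}$. Consider the fiber of $Z$ over a
point of $Z'$ of rank $r'$. Its components are complete subvarieties of
$\cA_b^{\leq s}$ of dimension at least $\dim Z-\dim Z'$. By induction and
Lemma \ref{lemadd}, $\dim Z\leq M(a,r')+M(b,s)\leq M(g,r)$.
\hfill\qed

\medskip
\noindent{\bf Proof of Corollary 1:}
The map $\cA_g'\to\cA_g^{\leq1}$ is proper. It is an isomorphism over $\cA_g$
and has fibers of dimension $g-1$ over $\cA_{g-1}$. So the largest dimension
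is $\max\{M(g,1),\,g-1+M(g-1,0)\}$. Now $c(g,1)=2g-2$,
$g-1+c(g-1,0)=2g-3$ and $u(g,1)\leq g-1+u(g-1,0)$. Finally
$u(g-1,0)\leq g-1$ exactly when $g\leq18$.
\hfill\qed

\medskip
We turn to Theorem 2. Let $1\leq r\leq g-1$, and let $V\subset\cA_g$ be a
subvariety of dimension $\kappa=d(g,r+1)$. Take a component of its inverse
image in the moduli space with level $3$ structure, and close it up in a
smooth projective toroidal compactification. Let $X$ be a resolution of this
closure with normal crossing boundary. It carries a semiabelian scheme $\cG$,
whose Hodge bundle we again call $E$. Put
\[ I(V)=\deg\big(\lambda_g\lambda_{g-1}\cdots\lambda_{g-r}\cap[X]\big). \]

\begin{lemma}\label{lemzero}
If $V$ has no degeneration of rank $r$, then $I(V)=0$.
\end{lemma}

\begin{proof}
Let $X_j\subset X$ be the closed set where the torus rank is at least $j$.
Let $Z\subset X$ be a subvariety with generic torus rank $j$. Let $Z'$ be the
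normalization of $Z$ in a finite extension which splits the generic torus. By
\cite{fc}, I.2.9, this torus extends to a split subtorus of $\cG_{Z'}$. So
$E_{Z'}$ has a trivial quotient of rank $j$, and
\[ \lambda_i\cap[Z]=0\qquad\text{for } i>g-j. \]
Over the open set of $Z'$ where the torus rank equals $j$, the quotient of
$\cG$ by this subtorus is a principally polarized abelian scheme of dimension
$g-j$. If $j<g$, the top Chern class of its Hodge bundle vanishes \cite{vdg}.
Hence $\lambda_{g-j}\cap[Z]$ is represented by a cycle on $Z\cap X_{j+1}$.

These two facts show that, for $j<g$, the class $\lambda_{g-j}$ takes cycles
on $X_j$ to classes represented on $X_{j+1}$. So
$\lambda_g\cdots\lambda_{g-r+1}\cap[X]$ is represented on $X_r$. By
hypothesis $X_r=X_{r+1}$, and $\lambda_{g-r}$ kills every cycle on $X_{r+1}$.
\end{proof}

\begin{lemma}\label{lempos}
If $V$ is Hodge generic, then $I(V)>0$.
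\end{lemma}

\begin{proof}
Let $\omega=c_g\wedge\dots\wedge c_{g-r}$ be the product of the Chern forms
of the Hodge metric on $\fH_g$. These forms compute the Chern numbers of $E$
on $X$ (\cite{mumprop}, Theorems 1.4 and 3.1; \cite{kollar}, \S5). So $I(V)$
is the integral of $\omega$ over the complement of the boundary of $X$.

Let $L$ be the Lagrangian Grassmannian and $\cS$ its tautological bundle,
with a metric invariant under the compact symplectic group. Let
$x\in\fH_g\subset L$ be the point fixed by $U(g)$. At $x$ the curvatures of
$E$ and $\cS$ are opposite. So $\omega_x$ is the value of the invariant form
$\omega_L=c_g(\cS^*)\wedge\dots\wedge c_{g-r}(\cS^*)$.

A nonzero vector $v$ defines a section of $\cS^*$, which vanishes
transversally on the Lagrangians containing $v$. These form the Lagrangian
Grassmannian of $v^\perp/\bC v$, with tautological bundle $\cS/\bC v$.
Repeating this, we see that $\omega_L$ represents the class of the variety
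$L_P$ of Lagrangians containing a given subspace $P\subset E_x$ of dimension
$r+1$. The tangent space $T_xL$ consists of the quadratic forms on $E_x$, and
$T_xL_P$ of those whose kernel contains $P$.

Let $\theta_P$ be a unit generator of the $\kappa$-th exterior power of the
conormal space of $L_P$ at $x$. The average of
$i^{\kappa^2}\theta_P\wedge\overline\theta_P$ over all $P$ extends to an
invariant form $\omega'$ on $L$. Let $\beta$ be an invariant form of
complementary degree. By homogeneity, $\int_L\omega'\wedge\beta$ and
$\int_{L_P}\beta$ are both fixed positive multiples of the value of $\beta$
on $T_xL_P$. The invariant forms on $L$ are exactly the harmonic ones, so
$\omega_L$ is a positive multiple of $\omega'$. Therefore $\omega$ is
nonnegative on every complex tangent subspace of dimension $\kappa$, and it
is positive on those which are transverse to some $T_xL_P$. By invariance the
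same holds at every point of $\fH_g$.

It remains to find one point of $\tV$ with such a tangent space. Let
$\pi:\fH_g\to\bC^\kappa$ send a symmetric matrix to its first $r+1$ rows. At
every point, the kernel of $d\pi$ is of the form $T_xL_P$. One of the fibers
of $\pi$ is a subdomain $\{y\}\times\fH_{g-r-1}$. After translating $\tV$ by
an element of $Sp(2g,\bR)$, we may suppose that this fiber contains the point
given by Lemma \ref{lemproper}. That point is then isolated in its fiber of
$\pi|_{\tV}$. Hence $\pi|_{\tV}$ is a local isomorphism at some nearby point,
as required.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem 2:}
Cutting by general hyperplanes through a Hodge generic point, we reduce to
dimension exactly $d(g,r+1)$. Now apply Lemmas \ref{lemzero} and
\ref{lempos}.
\hfill\qed

\medskip
\noindent{\bf Proof of Corollary 2:}
We first claim that every simple family $B$ which is not Hodge generic has
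$\mu(B)\leq N(g)$. If $G$ is anisotropic or $\dim D<g$, then
$\mu(B)\leq M(g,0)\leq N(g)$. Otherwise we use the table. In types II, III
and IV we have $\dim D\leq\fl{g^2/4}\leq n(n+1)$. In type I we have $f\geq2$
and $\dim D=g(g+f)/(2f)$. For $f=2$ this equals $n(n+1)$. For $f\geq3$ it is
at most $g(g+3)/6$, hence at most $2g-2$ if $3\leq g\leq7$ and at most
$(g^2-1)/4$ if $g\geq7$. This proves the claim.

Now let $B$ be any family with $1\notin R(B)$. We prove that
$\mu(B)\leq N(g)$ by induction on $g$, the case $g=1$ being clear. If $B$ is
simple, the claim and Theorem 2 suffice. Suppose that $B=B'\times B''$, with
factors of dimensions $a$ and $b$. Restricted to a fiber of the moduli map of
$B''$, the family $B'$ has no degeneration of rank one. So
\begin{equation}\label{eqfib}
\mu(B)\leq N(a)+\mu(B'').
\end{equation}

Suppose that we can choose $2\leq b\leq a$. It suffices to check that
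$N(a)+b(b+1)/2\leq N(a+b)$. This is immediate for the six pairs with $a=3$ or
$5$. For the others, put $p=\fl{a/2}$, $j=\fl{b/2}$ and $m=n-p$. Then
$N(a+b)-N(a)\geq m(2p+m+1)$. If $b$ is even, then $m=j\leq p$. If $a$ and $b$
are odd, then $m=j+1$ and $p\geq j$. If $b$ is odd and $a$ is even, then
$m=j\geq1$ and $p\geq j+1$. In each case $m(2p+m+1)\geq b(b+1)/2$.

If no such choice exists, there are two possibilities. The family $B$ may be
a product of three families of elliptic curves, and then
$\mu(B)\leq3<N(3)$. Otherwise $B=B_1\times B_2$, with $B_1$ of dimension one
and $B_2$ simple. If $B_2$ is not Hodge generic, then (\ref{eqfib}) and the
claim give $\mu(B)\leq N(1)+N(g-1)\leq N(g)$. If $B_2$ is Hodge generic, so
is its restriction to a very general fiber of the moduli map of $B_1$. This
restriction has at most $2(g-1)-2$ moduli, by Theorem 2 (or trivially if
$g=2$). So $\mu(B)\leq2g-3$.

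For the last assertion, take the family of $2n$-dimensional abelian varieties
with multiplication by a real quadratic field. If $g$ is odd, multiply it by
a fixed elliptic curve. It has $n(n+1)$ moduli. The field acts on the
vanishing cycles of any degeneration, so all ranks are even. Finally
$N(g)=n(n+1)$ for $g\neq3,5$.
\hfill\qed

\section{Appendix: comparison with positive characteristic}\label{sectp}

Over an algebraically closed field of characteristic $p>0$, let
$V_r\subset\cA_g$ be the locus of abelian varieties of $p$-rank at most $r$.
It has pure dimension $g(g-1)/2+r$ \cite{normoort}. The rank of a
degeneration is at most the $p$-rank of its generic fiber, because the
$p$-torsion of the torus lifts (compare \cite{oort}). So the closure of a
component of $V_r$ is a complete subvariety of $\cA_g^{\leq r}$. Its
dimension exceeds $M(g,r)$ whenever $r\leq g-3$. Moreover $V_0$ has no
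degeneration of positive rank, and its dimension exceeds $N(g)$ for $g\geq5$.

\end{document}
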